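# Logarithmic maximum load for repeated balls-into-bins on every regular graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the repeated balls-into-bins process on a graph, each non-empty vertex sends one ball per round to a uniformly chosen neighbour. We consider any connected regular graph with $n$ vertices and any initial configuration of $O(n)$ balls. We show that, with high probability, the maximum load is $O(\log n)$ throughout any polynomially long period following the first $n^7$ rounds. This proves, in its self-stabilizing form, a conjecture of Becchetti, Clementi, Natale, Pasquale and Posta. The main tools are an annihilation estimate for two coupled copies and a free energy regularized in a discrete $H^{-1}$ norm.

**Keywords:** repeated balls-into-bins; zero-range process; parallel update; self-stabilization.

**MSC 2020:** 60K35; 60K25; 68W15.

## 1 Introduction

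This work has three components.

i) An estimate of the rate at which the discrepancies between two copies of the process annihilate.

ii) A concentration result for the local throughput of the stationary process, uniform in the graph.

iii) A free energy inequality, from which the bound on the maximum load follows.

Throughout, $V$ is the vertex set of a connected simple $d$-regular graph with $n\ge4$ vertices. For each vertex $x$ and round $t$, the *arrow* $\xi_t(x)$ is a neighbour of $x$. Unless stated otherwise, the arrows are independent and uniform. The loads evolve by
$$\eta_{t+1}=\eta_t-b_t+\sum_xb_t(x)\,\delta_{\xi_t(x)},\qquad b_t(x)=\mathbf 1_{\{\eta_t(x)>0\}}.\tag{1.1}$$
This is a zero-range process with parallel update. It is not reversible, and no formula for its stationary law is known.

Becchetti, Clementi, Natale, Pasquale and Posta [3] studied the case where each ball goes to a uniformly chosen bin. They proved that, with $n$ balls, the maximum load becomes $O(\log n)$ from any initial state and stays so for a polynomial time. They called this property *self-stabilization*. Los and Sauerwald [11] showed that the order $\log n$ is sharp there, and treated larger numbers of balls. Cancrini and Posta [9] determined the mixing time.

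For general regular graphs, the best bound we know of is $O(\sqrt{t\log n}+\log n)$ after $t$ rounds, starting from one ball per vertex [4]. It is conjectured in [3, Section 4] that the maximum load remains logarithmic for a long period on every regular graph. The obstacle pointed out there, already for the ring, is that one must control the location of the empty vertices as well as their number.

**Theorem 1.1.** *For all $\varrho,K\ge1$ there is $C=C(\varrho,K)$ such that, for every connected regular graph on $n$ vertices, every initial configuration with at most $\varrho n$ balls and every $t\ge n^7$,*
$$\mathbb P\Big(\max_x\eta_t(x)>C\log n\Big)\le n^{-K}.$$

**Remark 1.2.**

1. A union bound gives self-stabilization. The estimate also holds under every stationary law.
2. The constant does not depend on the degree or on the expansion. The graph may be bipartite, and no laziness is assumed.
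3. The theorem says nothing about the first $n^7$ rounds, even for a flat initial configuration. We have not optimized the exponent.

The idea of the proof is as follows. Mean loads $\rho$ and mean throughputs $\ell$ satisfy a discrete equation $\partial_t\rho=\Delta\ell$. If $\rho(x)$ were an increasing function of $\ell(x)$, this would be a gradient flow in $H^{-1}$. A perturbation of the arrows with relative entropy $\mathsf H$ could then raise the free energy, and hence any single load, by only $O(\mathsf H)$. We obtain an approximate version of the monotone relation by comparison with stationary copies, and show that its errors are summable over all time scales.

Several ingredients have known antecedents. Pairing a difference of two solutions with a resolvent is the uniqueness method of Brezis and Crandall [8]. Belaribi and Russo [5] use it for $\partial_tz=\Delta(az)$ with measurable, degenerate $a$, which is the form of the equation for our discrepancies. We pair one sign of the difference with a nonlinear resolvent of the other. Domination by a slightly denser copy was used for the zero-range process on $\mathbb Z$ by Baldasso and Teixeira [2]. Our free energy is a Moreau–Yosida regularization, as in [7], and the randomization in Lemma 5.3 is the PAC-Bayesian device [10].

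Section 2 collects notation and elementary facts. Sections 3, 4 and 5 treat i), ii) and iii), and Theorem 1.1 is proved at the end of Section 5. Two technical propositions are proved in the Appendix.

## 2 Preliminaries

Let $P$ be the transition matrix of simple random walk. We set
$$R=I-P,\qquad \mathcal E(f)=\langle f,Rf\rangle,\qquad |f|=\sum_x|f(x)|.$$
For $\tau\ge2$, let $\alpha=\alpha_\tau=1-1/\tau$ and $G_\tau=(I-\alpha P)^{-1}$. If $\mu\ge0$, then $G_\tau\mu$ attains its maximum on the support of $\mu$. Given a vertex $y$, we write $h_T=\sum_{j\le T}P^j(\cdot,y)$.

Copies of (1.1) driven by the same arrows preserve their order. The *forecast* of a quantity $X_t$, with window $\tau$, is
$$\bar X_t=\frac1\tau\sum_{s\ge0}\alpha^s\,\mathbb E[X_{t+s}\mid\text{state at time }t].$$
For the process started from $\eta$, put $\ell_\tau(\eta)=\bar b_0$, $\rho_\tau(\eta)=\bar\eta_0$ and $g_\tau=\tau\ell_\tau$. These are increasing in $\eta$, and
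$$\rho_\tau(\eta)=\eta-\alpha Rg_\tau(\eta).\tag{2.1}$$

For two copies $\eta,\eta'$, let $z^\pm=(\eta-\eta')^\pm$ and $\beta^\pm=(b-b')^\pm$. Then
$$z^\pm_{t+1}=z^\pm_t-\beta^\pm_t+\sum_x\beta_t^\pm(x)\delta_{\xi_t(x)}-a_t,\tag{2.2}$$
with the same $a_t\ge0$ for both signs. We speak of *positives*, *negatives* and *annihilations*. Note that $\bar\beta^-\ge\ell_\tau(\eta')-\ell_\tau(\eta)$.

Positives only use arrows that $\eta'$ does not use, and no two use the same arrow. Their successive positions can therefore be generated by independent simple random walks, independent of $\eta'$. When $\eta_0=\eta_0'+\delta_v$, the single positive is called a *test ball*.

**Lemma 2.1.** *If $H\ge0$, $|H|\le T$ and $RH\le\delta_y$, then $\mathcal E(H)\le\operatorname{osc}H\le7\sqrt T$.*

*Proof of Lemma 2.1.* Put $o=\operatorname{osc}H$ and assume $o>0$. Since $RH=\delta_y-\nu$ with $\nu$ a probability, $\mathcal E(H)\le o$. The set $S=\{H>\min H+o/2\}$ has at most $2T/o$ elements.

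Let $x$ maximize $H$. We use the standard resistance bound for regular graphs (see [1]). If $|S|\le d/2$, half the neighbours of $x$ lie outside $S$, so $(o/2)^2\le2\mathcal E(H)$. Otherwise, let $j$ be the distance from $x$ to $S^c$. The disjoint neighbourhoods of every third vertex of a geodesic give $d(j-1)/3\le|S|$, so $(o/2)^2\le dj\,\mathcal E(H)\le5|S|\mathcal E(H)$. In both cases $o^2\le40T$. ∎

The lemma applies to $G_\tau(y,\cdot)$, whence
$$|G_\tau(y,y)-\tau/n|\le7\sqrt\tau.\tag{2.3}$$
It also applies to $H(v)=g_\tau(\eta+\delta_v)(y)-g_\tau(\eta)(y)$, the mean discounted number of departures of a test ball from $y$. Indeed $0\le H\le G_\tau(\cdot,y)$. Also $H\le\delta_y+PH$, because a test ball that starts later on a given route makes no departure earlier. Thus moving one ball changes $g_\tau(y)$ by at most $7\sqrt\tau$.

The next result is proved in Section 6.1.

**Proposition 2.2.** *Let $T\ge2$, let $(w_t)$ be non-increasing with $0\le w_t\le\min(1,4\alpha_T^t)$, and put $u=\sum_{t\ge0}w_tb_t$. For every deterministic initial state and every $\mu\ge0$,*
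$$\log\mathbb E\exp\big(\pm\langle\mu,u-\mathbb Eu\rangle\big)\le CT\langle\mu,G_T\mu\rangle .$$

We now run ordered copies with $0,1,\dots,n^2$ balls together, and take a stationary version indexed by $t\in\mathbb Z$, with filtration $(\mathcal F_t)$. For the copy with $m$ balls, $R\,\mathbb Eb_t=0$. Hence $\theta_m=\mathbb Eb_t(x)$ does not depend on $x$, and $0\le\theta_{m+1}-\theta_m\le1/n$. By the bound on moving one ball, every configuration $\eta$ with $m$ balls satisfies
$$|\ell_\tau(\eta)(y)-\theta_m|\le7m/\sqrt\tau.\tag{2.4}$$

Let $R^{-1}$ be the pseudo-inverse of $R$. Stationarity of $\langle\eta,R^{-1}\eta\rangle$ gives
$$2m(1-\theta_m)=\mathbb E\langle b,Rb\rangle+\theta_m\operatorname{tr}\big(R^{-1}(I-P^2)\big).$$
The trace equals $n-2$, and $0\le\langle b,Rb\rangle\le n$. Therefore
$$\theta_m(n-2)\le2m(1-\theta_m)\le2n.\tag{2.5}$$

For $\theta\le1-1/n$, the *copy of level $\theta$*, denoted by $\eta^\theta$, is the one with the least $m$ such that $\theta_m\ge\theta$. For larger $\theta$ we set $\eta^\theta\equiv\infty$. We put $r_x(\theta)=\mathbb E\eta^\theta_t(x)$. For $0\le\theta\le\theta'\le1-1/n$ we have $r_x(\theta')-r_x(\theta)\ge\theta'-\theta-1/n$.

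## 3 Annihilation of discrepancies

In this section $(\eta,\eta')$ starts from a deterministic state. We write $N=|z_0^+|$ and $A(T)=\sum_{t<T}\mathbb E|a_t|$. The next theorem says that a positive cannot survive for long where negatives keep flowing. It assumes no bound on the loads.

**Theorem 3.1.** *There are absolute constants $C_0,\varepsilon_0>0$ such that, if $\varepsilon\le\varepsilon_0$ and $\tau,n\ge\varepsilon^{-C_0}$, both*
$$\text{(a)}\ \sum_xz_0^+(x)\mathbf 1_{\{\bar\beta^-_0(x)\ge\varepsilon\}}\qquad\text{and}\qquad\text{(b)}\ \#\{x:z_0^-(x)>0,\ \bar\beta^+_0(x)\ge\varepsilon\}$$
*are at most $\varepsilon N+\varepsilon^{-C_0}A(\varepsilon^{-C_0}\tau)$.*

Under parallel update, a negative may enter a vertex just as a positive leaves it. The following bound on these near misses is proved in Section 6.2.

**Proposition 3.2.** *There is an absolute $C$ such that, for $\varepsilon\le1/2$, $n\ge\varepsilon^{-C}$ and $H\ge1$,*
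$$\sum_{t<H}\mathbb E\langle\beta_t^+,P\beta_t^-\rangle\le(\varepsilon H+\varepsilon^{-C})N+\varepsilon^{-C}A(H).$$

*Proof of Theorem 3.1.* Write $g=g_\tau$ and $G=G_\tau$. In both steps we tag some discrepancies, and tagged ones leave a vertex before untagged ones. We denote their configuration by $\tilde z_t$, their departures by $\tilde\beta_t$, and their configuration just after the jumps of round $t$ by $\tilde z_t'$.

1\) We first show that, for either sign,
$$\#\{x:z_0^\pm(x)>0,\ \bar\beta_0^\mp(x)\ge\varepsilon\}\le\varepsilon N+\varepsilon^{-C}A(\tau/\varepsilon).\tag{3.1}$$
This includes (b). We treat the upper sign. The other is identical, because the left side of Proposition 3.2 is symmetric.

Let $S$ be the set in (3.1), and tag one positive at each of its vertices. Put
$$\varphi_t=g(\eta'_t)-g(\eta_t\wedge\eta_t'),\qquad\text{so that }\ \tau\bar\beta_t^-\le\varphi_t\le\tau .$$
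Let $H=\lceil\tau\log(4/\varepsilon)\rceil$ and $B=4\varepsilon^{-4}$.

We untag the positive at $X^i$ as soon as $\sum_{j\ne i}G(X^i,X^j)>B\tau$, the sum being over tagged positives. This sum is initially at most $\tau$. Multiplied by $\alpha^{2t}$ it is a supermartingale, since $PG\le G/\alpha$. So each positive is untagged by time $H$ with probability at most $\alpha^{-2H}/B\le\varepsilon/4$. By the maximum principle, $G\tilde z_t\le(B+1)\tau$ everywhere.

One round maps $\eta_t\wedge\eta'_t$ to $\zeta=\eta_{t+1}\wedge\eta_{t+1}'-a_t$. The function $\varphi'=g(\eta_{t+1}')-g(\zeta)$ does not depend on the arrows used by positives in round $t$. It satisfies
$$\alpha\mathbb E_t\varphi'=\varphi_t-\beta_t^-,\qquad\varphi_{t+1}\ge\varphi'-Ga_t,\qquad\alpha R\varphi'\le\eta'_{t+1}-\zeta,$$
the last by (2.1). Where $\beta_t^+=1$ we have $\mathbb E_t(\eta'_{t+1}-\zeta)=P\beta_t^-$. Since $\tilde z_t\beta_t^-=0$,
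$$\alpha\mathbb E_t\langle\tilde z_t',\varphi'\rangle=\langle\tilde z_t-R\tilde\beta_t,\alpha\mathbb E_t\varphi'\rangle\ge\langle\tilde z_t,\varphi_t\rangle-\langle\beta^+_t,P\beta_t^-\rangle .$$

Passing to $\langle\tilde z_{t+1},\varphi_{t+1}\rangle$ costs at most $(B+2)\tau$ per annihilation and $\tau$ per untagging. Summing over $t<H$ gives
$$\varepsilon\tau|S|\le(\alpha^H+\varepsilon/4)\tau|S|+(B+2)\tau A(H)+\sum_{t<H}\mathbb E\langle\beta_t^+,P\beta^-_t\rangle .$$
Proposition 3.2 with parameter $\varepsilon^3$ now gives (3.1).

2\) For (a), let $\zeta_t$ be the copy started from $\eta_0\vee\eta_0'$. Put $e_t=\zeta_t-\eta_t\vee\eta'_t\ge0$, so that $\mathbb E|e_t|=A(t)$. Now take
$$\varphi_t=g(\zeta_t)-g(\eta_t),\qquad\text{so that }\ \tau\bar\beta_t^-\le\varphi_t\le\tau(\bar\beta_t^-+\bar e_t).$$
Among the balls of $\zeta-\eta'$, tag the $Z$ balls counted in (a). Untag a ball when $\varphi_t<\varepsilon\tau/4$ at its position.

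This time $\varphi_{t+1}$ depends on the arrow $\xi$ of a tagged ball leaving a vertex $x$. Let $H_\xi$ be the vector of mean discounted departures of a test ball started at $\xi$, in any background. Then
$$(I-\alpha P)H_\xi=\delta_\xi-\nu,\qquad\nu\ge0,\qquad|\nu|+|H_\xi|/\tau=1.$$
In particular $-1\le RH_\xi(x)\le0$. The function $v=G(\delta_\xi-\delta_x)$ has a non-negative maximum at $\xi$ and a non-positive minimum at $x$. Hence
$$H_\xi(\xi)-H_\xi(x)=v(\xi)-\langle\nu,v\rangle\in[0,v(\xi)-v(x)].$$
With $\Gamma(x)=G(x,x)$, averaging over $\xi$ gives
$$-1\le\mathbb E\big[H_\xi(\xi)-PH_\xi(x)\big]\le(2+P\Gamma-\Gamma)(x).$$
Condition on the other arrows and apply this to both terms of $\varphi_{t+1}$. We obtain
$$\mathbb E_t\big[\varphi_{t+1}(\xi_t(x))-P\varphi_{t+1}(x)\big]\ge-(3+P\Gamma-\Gamma)(x),$$
and the right side is non-positive.

Where $\eta_t=0$ we have $\tilde z_t\le e_t$. Where $\tilde\beta_t=1$ we have $\alpha\mathbb E_tR\varphi_{t+1}\le\mathbb E_t(\zeta_{t+1}-\eta_{t+1})\le e_t+1$. As in step 1,
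$$\alpha\mathbb E_t\langle\tilde z'_t,\varphi_{t+1}\rangle\ge\langle\tilde z_t,\varphi_t\rangle-2|e_t|-\langle\tilde\beta_t,4+P\Gamma-\Gamma\rangle.$$
In expectation, the terms $P\Gamma-\Gamma$ telescope along each walk. By (2.3) they total at most $14\sqrt\tau Z$. With $H=\lceil\tau/\varepsilon\rceil$, it follows that
$$\tfrac12\varepsilon\tau Z\le2HA(H)+4\sum_{t<H}\mathbb E|\tilde\beta_t|.$$

A vertex with $\tilde\beta_t=1$ has $e_t>0$, or $\bar e_t\ge\varepsilon/8$, or both $z_t^+>0$ and $\bar\beta^-_t\ge\varepsilon/8$. We have $\mathbb E|\bar e_t|\le A(2H)+\alpha^HN$. Applying (3.1) at time $t$ with parameter $\varepsilon^5$, we get $\mathbb E|\tilde\beta_t|\le2\varepsilon^5N+\varepsilon^{-C}A(\varepsilon^{-C}\tau)$. This proves (a). ∎

## 4 Basic facts on the stationary copies

**Lemma 4.1.** *Let $\varepsilon,\tau,n$ be as in Theorem 3.1, $K\ge\log T$ and $T\ge K\tau\varepsilon^{-3C_0}$. Let $\eta,\eta'$ be two copies with random initial states. Suppose that $\mathbb E|z_0^+|\le e^K$ and that, for all $x$ and $t\le T$,*
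$$\mathbb P\big(\ell_\tau(\eta_t')(x)-\ell_\tau(\eta_t)(x)<\varepsilon\big)\le e^{-7K}.$$
*Then $\mathbb P(\eta_T(y)>\eta_T'(y))\le3e^{-K}$ for every $y$.*

*Proof of Lemma 4.1.* The set $S=\{h_T\ge e^{-2K}\}$ has at most $2e^{3K}$ elements. Divide time into periods of length $\lceil\varepsilon^{-C_0}\tau\rceil$. At the start of each period, remove from $\eta$ all positives outside $S$. This only lowers $\ell_\tau(\eta)$. In the original process the removed balls continue along random walks, so one of them visits $y$ with probability at most $e^{-K}$.

Except with probability $e^{-K}$, the gap $\varepsilon$ holds on all of $S$ at the start of every period. When it holds, Theorem 3.1(a) shows that the period multiplies the expected number of positives by at most $1-\varepsilon^{C_0}/2$. There are at least $4K\varepsilon^{-C_0}$ periods, so the surviving positives contribute at most $e^{-K}$. ∎

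**Proposition 4.2.** *There are absolute constants $c_0,\tau_0>0$ such that the following hold for $n\ge\tau_0$, $\theta\in[0,1]$ and $y\in V$.*

*(a) If $\tau_0\le\tau\le n^7$, then*
$$\mathbb P\big(|\ell_\tau(\eta^\theta_0)(y)-\theta|>\tau^{-c_0}\big)\le\exp(-\tau^{c_0}).$$

*(b) Let $\tau_0^2\le T\le n^7$ and $1\le L\le T$. Put $f^\theta=\eta_0^\theta(y)\wedge L$, $Z=\mathbb E[f^\theta\mid\mathcal F_{-T}]$ and $K=T^{0.98c_0}$. Then*
$$\mathbb E(Z-\mathbb Ef^{\theta+1/K})^+\le e^{-K},\qquad\mathbb E(Z-\mathbb Ef^{\theta-1/K})^-\le e^{-K}.$$

*Proof of Proposition 4.2.* We choose $c_0$ small and then $\tau_0$ large. For $\tau\ge n^6$, (a) follows from (2.4). The next two steps give a downward induction on the scale.

1\) We prove (b) for a large $T$, assuming (a) for all windows at least $T^{0.99}$. Let $\Psi=(Z-\mathbb Ef^{\theta+1/K})^+$, and suppose that $\mathbb E\Psi>e^{-K}$. Then $\mathbb Q=\Psi\,\mathbb P/\mathbb E\Psi$ has density at most $Te^K$.

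Put $T_i=2^iT$, up to the first index $I$ with $T_I\ge n^7$, and
$$\tau_i=T_i^{0.99},\qquad\varepsilon_i=\tau_i^{-c_0},\qquad K_i=\tau_i^{c_0}/8,\qquad Z^{\theta'}_i=\mathbb E[f^{\theta'}\mid\mathcal F_{-T_i}].$$

Reveal the arrows of the rounds in $[-T_{i+1},-T_i)$ one at a time under $\mathbb Q$, and couple each maximally with a uniform arrow. Resampling $\xi_t(x)$ changes $\Psi$ in $L^1(\mathbb P)$ by at most $2Ph_{2T_i}(x)$, since one of two test balls must reach $y$. This also bounds the corresponding martingale increment of $\Psi$. Summing over $x$ and $t$, the expected number of mismatched arrows is at most $3T_i^2e^K\le e^{K_i}$.

From time $-T_{i+1}$, drive $\eta^{\theta'}$ by the $\mathbb Q$-arrows and $\eta^{\theta'+3\varepsilon_i}$ by the uniform ones. Each mismatch creates at most one positive. After time $-T_i$, use common fresh uniform arrows. Each copy separately has density at most $Te^K$ with respect to its stationary law. So (a) supplies the hypothesis of Lemma 4.1, and
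$$\mathbb E_{\mathbb Q}Z_i^{\theta'}\le\mathbb E_{\mathbb Q}Z_{i+1}^{\theta'+3\varepsilon_i}+3Te^{-K_i}.$$
This is trivial if the upper copy is infinite. For $i=I$ we compare instead with an independent stationary copy, so that there are at most $n^2$ positives. This gives the same bound with $\mathbb Ef^{\theta'+3\varepsilon_I}$ on the right.

Since $3\sum\varepsilon_i\le1/K$, chaining these bounds gives $\mathbb E_{\mathbb Q}Z-\mathbb Ef^{\theta+1/K}<e^{-K}$. The left side equals $\mathbb E\Psi^2/\mathbb E\Psi\ge\mathbb E\Psi$, a contradiction. The second inequality is proved in the same way, with the uniform arrows driving the lower copy.

2\) Let $\tau<n^6$ and $T=\lceil\tau^{1/0.97}\rceil$. By step 1 with $L=1$, and Jensen's inequality for times after $0$, the variable $\mathbb E[\ell_\tau(\eta_0^\theta)(y)\mid\mathcal F_{-T}]$ is within $\tau^{-c_0}/2$ of $\theta$, except with probability $e^{-K/2}$. Moreover,
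$$g_\tau(\eta_0^\theta)=\mathbb E\Big[\sum_{t\ge-T}\alpha_\tau^{t^+}b_t\,\Big|\,\mathcal F_0\Big]-\sum_{-T\le t<0}b_t .$$
Given $\mathcal F_{-T}$, Proposition 2.2 and (2.3) show that both terms, evaluated at $y$, are sub-Gaussian with variance proxy $CT^{15/8}$. A deviation of $\tau^{1-c_0}/2$ therefore has probability at most $4\exp(-T^{0.06}/C)$. This proves (a) for $\tau$. ∎

If $\eta(y)\ge L$, then $\ell_{\sqrt L}(\eta)(y)\ge1-e^{-\sqrt L}$. Hence, for $\theta$ bounded away from $1$ and $n$ large,
$$\mathbb P(\eta_0^\theta(y)\ge L)\le C\exp(-L^{c_0/2}),\qquad r_y(\theta)\le C.\tag{4.1}$$
This already gives a polylogarithmic maximum load in equilibrium.

## 5 The free energy and the maximum load

Fix $\theta_0\in(0,1)$, a vertex $y$ and $C_1\ge2$. Put $k=\log n$ and $T_1=\lceil k^{C_1}\rceil$, and let $n$ be large. From now on, constants may depend on $\theta_0$ and $C_1$.

**Proposition 5.1.** *Let $\mathbb Q$ be a law for the arrows of the rounds in $[-T_1,0)$, with relative entropy $\mathsf H$ with respect to the uniform law. Reveal the arrows one at a time, in chronological order. Suppose that the conditional law of $\xi_t(x)$ has density in $[1/e,e]$ with respect to $P(x,\cdot)$, and total variation distance at most $2Ph_{T_1}(x)$ from it.*

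*Let $\eta$ be driven by these arrows, from an independent initial state distributed as $\eta_0^{\theta_0}$. Then*
$$\mathbb E\eta_0(y)\le C(\mathsf H+k).$$

We first set up the objects used in the proof.

*Parameters.* Let $\delta=k^{-a}$, with $a>0$ small in terms of $c_0$ and $C_0$. Choose a constant integer $L$ with $\delta^{L/2}T_1^3\le1$. Put $\kappa=(1-\theta_0)/(10L+10)$ and $\theta^{(l)}=\theta_0+5l\kappa$. All levels below are at most $\theta^{(L+1)}+\kappa<1$. Define times by
$$s_0=-T_1,\qquad s_{i+1}=s_i+\Delta_i,\qquad\Delta_i=\lceil\delta|s_i|\rceil .$$
Let $I$ be the last index with $|s_I|\ge k$. Then $\delta I\le C\log k$.

*Coupling.* Couple each arrow maximally with a uniform one. Drive the stationary family by the uniform arrows, with $\eta^{\theta_0}_{s_0}=\eta_{s_0}$. The number of mismatches is dominated by a sum of independent Bernoulli variables with total mean $O(T_1^2)$. It bounds the number of positives of $(\eta,\eta^{\theta_0})$ ever created. Define
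$$S=\{h_{3T_1}\ge T_1^{-5}\},\qquad q=\sum_{j\le2T_1}P^j\mathbf 1_S,\qquad B=\{q\ge T_1^{-10}\}.$$
Then $y\in S\subset B$, and $|q|$ and $|B|$ are polynomial in $k$.

Let $\hat\eta$ evolve as $\eta$, except that at each $s_i$ it is replaced outside $S$ by $\hat\eta\wedge\eta^{\theta_0}$. A ball removed at $v$ follows the uniform arrows until it meets a mismatch. It therefore reaches $y$ with probability at most
$$h_{T_1}(v)+2\sum_{j\le T_1}P^{j+1}h_{T_1}(v)\le CT_1^{-4}.$$
Consequently,
$$\mathbb E\eta_{s_I}(y)\le\mathbb E\hat\eta_{s_I}(y)+1.\tag{5.1}$$

*Free continuation.* For a given $i\le I$, continue $\hat\eta$ and the stationary family from time $s_i$, with common fresh uniform arrows and no removals. Let $\hat{\mathbb E}$ be the conditional expectation given the state at $s_i$. Let $z^{\pm,\theta}$ and $\beta^{\pm,\theta}$ refer to the pair $(\hat\eta,\eta^\theta)$. With $\tau=\Delta_i^{0.8}$ and $\tau'=\Delta_i^{0.9}$, put
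$$\rho_t=\hat{\mathbb E}\rho_\tau(\hat\eta_t),\qquad\ell_t=\hat{\mathbb E}\ell_\tau(\hat\eta_t),\qquad\ell'_t=\hat{\mathbb E}\ell_{\tau'}(\hat\eta_t).$$
Then $\rho_{t+1}=\rho_t-R\ell_t$. In one round, $\ell_t$ and $\ell'_t$ change by at most $2/\tau$ and $2/\tau'$ at each vertex. Bars will denote forecasts with window $\tau$.

*Rare events.* Call an event *rare* if its probability is at most $\exp(-k^c)$ for some fixed $c>0$. For each $x$, $\theta$ and $t\in[s_{i+1},0]$, the following hold outside a rare event.

- **(R1)** For both windows, $\ell_\cdot(\eta_t^\theta)(x)$ is within $\delta/4$ of $\theta$, and $\ell_\cdot(\hat\eta_t)(x)$ is within $\delta/4$ of its $\hat{\mathbb E}$-mean.
- **(R2)** $r_x(\theta-\delta)\le\hat{\mathbb E}\rho_\tau(\eta_t^\theta)(x)\le r_x(\theta+\delta)$. Also $\eta_t^\theta(x)$ and $\rho_\tau(\eta_t^\theta)(x)$ are at most $1/\delta$.
- **(R3)** There are at most $T_1^3$ mismatches. If $x\notin B$, then $\rho_t(x)\le r_x(\theta_0+\kappa)$ and $\ell_t(x)\le\theta_0+\kappa$.

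Here (R1) follows from Propositions 4.2(a) and 2.2, and (R2) from Proposition 4.2(b) and (4.1). For (R3), note that each positive starts in $S$ and visits $x$ within $2T_1$ steps with probability at most $q(x)$.

Rare events will only be summed over polynomially many times, and against deterministic weights of polynomial mass. They multiply variables whose second moments are polynomial in $k$. Their contribution is smaller than any power of $k$, and we omit it. This also covers a failure of (R1) or (R2) for a copy of level at most $\theta$ at the position of a ball of $z^{+,\theta}$. The walk of that ball is independent of the copy, so the weight is $q$.

For $0\le l\le L$, put $p=i+3l$, $J=[s_{p+1},s_{p+2}]$ and
$$N_{i,l}=1+\mathbb E\big|z^{+,\theta^{(l)}}_{s_p}\big|.$$
We write $\operatorname{Av}X_t$ for the average of $\mathbb EX_t$ over $t\in J$. The next lemma is the approximate monotone relation between load and throughput.

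**Lemma 5.2.** *Let $N=N_{i,l}$ and $\theta\ge\theta^{(l)}+\kappa/2$. Then*
$$\operatorname{Av}\sum_x\hat{\mathbb E}\bar z_t^{+,\theta}(x)\,\mathbf 1_{\{x\notin B\text{ or }\ell_t(x)\le\theta-4\delta\}}\le C\delta^3N,\tag{5.2}$$
$$\operatorname{Av}\sum_{x\in B}(r_x(\theta)-\rho_t(x))^+\,\mathbf 1_{\{\ell_t(x)\ge\theta+5\delta\}}\le C\delta^3N.\tag{5.3}$$

*Proof of Lemma 5.2.* We apply Theorem 3.1 to $(\hat\eta,\eta^\theta)$ with $\varepsilon=\delta^5$ and either window. After time $s_p$ there are at most $N$ annihilations in mean. The average of the bound in that theorem is therefore at most $\varepsilon N+C\varepsilon^{-2C_0}\tau'N/|J|\le2\varepsilon N$. The same is true if $J$ is shifted forward.

1\) Let $D_t^\theta=\{x\in B:\ell_t'(x)>\theta\}$. We claim that, for $\theta\ge\theta^{(l)}+\kappa/4$,
$$\operatorname{Av}\sum_{x\notin D_t^{\theta-\delta}}\bar z_t^{+,\theta}(x)\le C\delta^5N,\qquad\operatorname{Av}\sum_{x\in D_t^{\theta+\delta}}\bar z_t^{-,\theta}(x)\le C\delta^4N.\tag{5.4}$$
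Only times $t+s$ with $s\le\tau/\delta$ matter in these forecasts, and for them $\|\ell'_{t+s}-\ell'_t\|_\infty\le\delta/4$. On $B$, (R1) then gives a gap of at least $\delta/4$ between $\ell_{\tau'}(\hat\eta_{t+s})$ and $\ell_{\tau'}(\eta^\theta_{t+s})$, with the required sign. So Theorem 3.1 applies with window $\tau'$. For the second bound we also use $z^{-,\theta}\le1/\delta$.

For positives outside $B$, we use
$$\ell_{\tau'}(\hat\eta)\le\ell_{\tau'}(\eta^{\theta_0})+G_{\tau'}z^{+,\theta_0}/\tau'.$$
A ball contributes at most $8\sqrt{\tau'}$ to $G_{\tau'}z^{+,\theta_0}$ at its own position. Two distinct balls have independent walks starting in $S$. Since $q<T_1^{-10}$ outside $B$, their positions satisfy $\hat{\mathbb E}[\mathbf 1_{\{X\notin B\}}G_{\tau'}(X,X')]\le CT_1^{-8}$. There are at most $T_1^6$ pairs. Thus, up to $CT_1^{-2}$ balls in mean, every positive outside $B$ sits where $\ell_{\tau'}(\hat\eta)\le\theta_0+2\delta$. Theorem 3.1(a) applies to these too, and (5.4) follows.

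2\) By (R2), $(r_x(\theta)-\rho_t(x))^+\le\hat{\mathbb E}\bar z_t^{-,\theta+\delta}(x)$. So the part of (5.3) on $D_t^{\theta+2\delta}$ is bounded by (5.4). Any other vertex in that sum contributes at most $C$, and satisfies
$$\hat{\mathbb E}\bar z_t^{+,\theta+3\delta}(x)\ge\hat{\mathbb E}\bar\beta_t^{+,\theta+3\delta}(x)\ge\delta.$$
The first bound in (5.4) counts these vertices. This proves (5.3).

3\) The part of (5.2) outside $B$ is covered by (5.4). For the rest, take positive parts at level $\theta$, and negative parts and $a$ at level $\theta-2\delta$. By (R1), $\bar\beta^-_t\ge\delta$ on $B\cap\{\ell_t\le\theta-4\delta\}$. By (2.2),
$$\bar z^+\le z^+-\alpha\tau R\bar\beta^+,\qquad-\alpha\tau R\bar\beta^-\le\bar z^-+\tau\bar a.$$
Since $R$ is symmetric,
$$\langle\bar z^+,\bar\beta^-\rangle\le\langle z^+,\bar\beta^-\rangle+\langle\bar\beta^+,\bar z^-\rangle+\tau|\bar a| .$$
The first term has average $O(\delta^5N)$ by Theorem 3.1(a) at level $\theta-2\delta$. The last has average $O(\tau N/|J|)$. In the middle term we use $\bar\beta^+\le1$ on $D_t^{\theta-\delta}$, and $\bar\beta^+\bar z^-\le\bar z^+/\delta$ elsewhere. By (5.4), its average is $O(\delta^4N)$. Dividing by $\delta$ gives (5.2). ∎

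We now define the free energy. Fix $l$ and let $\theta^*=\theta^{(l)}+\kappa$. Let $\tilde r_x$ be the linear interpolation of $r_x$ on the grid $\theta^*+\delta\mathbb Z$. Its slope is at least $1/2$. For $0<\lambda\le T_1$, set
$$F_\lambda(\rho)=\max_{0\le f\le\kappa}\Big\{\langle f,\tilde\rho\rangle-\sum_x\int_0^{f(x)}\tilde r_x(\theta^*+v)\,dv-\frac\lambda2\mathcal E(f)\Big\},$$
where $\tilde\rho=\rho$ on $B$ and $\tilde\rho=\rho\wedge r(\theta^*)$ elsewhere.

For the maximizer $f$, put $\theta^\circ=\theta^*+f$ and $o=\tilde\rho-\tilde r(\theta^\circ)-\lambda Rf$. Where $f=0$, both $o$ and $Rf$ are non-positive. Where $f=\kappa$, both are non-negative. Elsewhere $o=0$. Consequently $\lambda Rf$ lies between $0$ and $\tilde\rho-\tilde r(\theta^\circ)$ at every vertex, and
$$F_\lambda\ge\kappa|o^+|,\qquad(Rf)^-\le C/\lambda,\qquad|f|+\lambda|Rf|\le4|(\tilde\rho-r(\theta^*))^+| .\tag{5.5}$$
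For the last bound, use $\sum Rf=0$ and $\sum_{\{f>0\}}Rf\ge0$. When $\rho=\rho_t$ with $t\in J$, its right side has mean at most $4N_{i,l}$, by (R2).

Outside $B$ we have $f\le\frac{2\lambda}{2\lambda+1}Pf$. Thus $f\le W:=G_{3T_1}\mathbf 1_B$, a deterministic weight of polynomial mass. By (R3), we may therefore replace $\tilde\rho_t$ by $\rho_t$ in pairings with $f$.

For $t\in J$, set $\lambda_t=|s_{p+1}|-2(t-s_{p+1})$ and $F_{i,t}=F_{\lambda_t}(\rho_t)$. With the corresponding maximizer, define the dissipation
$$\mathcal D_{i,t}=\langle(\lambda_tRf)^+,(\ell_t-\theta^\circ)^+\rangle .$$

**Lemma 5.3.** *With $\mathcal N_l=\delta\sum_{i\le I}N_{i,l}$,*
$$\sup_{i,t}\mathbb EF_{i,t}+\delta\sum_{i\le I}\operatorname{Av}\mathcal D_{i,t}\le C(\mathsf H+\delta\mathcal N_l).$$

*Proof of Lemma 5.3.* We alternate between advancing the time $t$ and revealing a block of arrows.

1\) *Advancing $t$.* Use the maximizer $f$ at time $t+1$ as a test function at time $t$. This gives
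$$F_{i,t+1}-F_{i,t}\le\mathcal E(f)-\langle Rf,\ell_t\rangle\le-\langle Rf,\ell_{t+1}-\theta^\circ\rangle+\delta|Rf|.$$
Consider the vertices where $Rf$ and $\ell-\theta^\circ$ have opposite signs. By (R3), we may restrict to $B$. Those with $|\ell-\theta^\circ|\le7\delta$ contribute at most $7\delta|Rf|$.

If $\ell<\theta^\circ-7\delta$, round $\theta^\circ$ down to a grid point $\theta$. Then $(\lambda Rf)^+\le(\rho-r(\theta))^+\le\hat{\mathbb E}\bar z^{+,\theta-\delta}$, and (5.2) applies. If $\ell>\theta^\circ+7\delta$, round up and use $(\lambda Rf)^-\le(r(\theta)-\rho)^+$ with (5.3).

There are $O(1/\delta)$ grid points, and $|J|/\lambda_t$ is of order $\delta$. Hence
$$\mathbb EF_{i,s_{p+2}}-\mathbb EF_{i,s_{p+1}}+\frac\delta C\operatorname{Av}\mathcal D_{i,t}\le C\delta^2N_{i,l}.\tag{5.6}$$

2\) *Revealing the rounds in $[s_i,s_{i+1})$.* Let $\mathsf H_i$ be the conditional relative entropy of their arrows, so that $\sum\mathsf H_i\le\mathsf H$. Let $t=s_{p+2}$, $\lambda=|t|$ and $\Delta=\Delta_{p+1}$. The parameter of $F_{i+1,t}$ is $\lambda$, and that of $F_{i,t}$ is $\lambda-\Delta$.

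Let $u$ count the departures of $\hat\eta$ during $[s_i,t)$, with $\mathbb Q$-arrows until $s_{i+1}$, fresh arrows afterwards and no removal. Let $\psi$ be its conditional mean at time $s_{i+1}$, minus its mean in the free continuation from $s_i$. Put
$$M=\sum_{s_i\le s<s_{i+1}}\sum_x\hat b_s(x)\big(\delta_{\xi_s(x)}-P(x,\cdot)\big).$$
Removal only lowers loads. By (2.1), the maximizer $f$ of $F_{i+1,t}$ therefore satisfies
$$F_{i+1,t}-F_{i,t}\le\langle f,M\rangle-\langle Rf,\psi\rangle+2\tau|Rf|-\frac\Delta2\mathcal E(f).\tag{5.7}$$
Write $N=N_{i+1,l}$. By (5.5), a term bounded by $\lambda^{0.8}(|Rf|+|f|/\lambda)$ has mean $O(\delta^2N)$. This covers $\tau|Rf|$.

Split $M=D+M'$ into drift and martingale, revealing one arrow at a time. The conditional densities are bounded, so their chi-square distances are at most $C$ times their entropies. Also $\sum_x\operatorname{Var}_{P(x,\cdot)}f\le2\mathcal E(f)$. Cauchy–Schwarz gives
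$$\mathbb E\langle f,D\rangle\le\frac\Delta8\mathbb E\mathcal E(f)+C\mathsf H_i.$$

By Lemma 2.1, the martingale $G_\lambda M'(x)$ has predictable variation at most $C\lambda^{3/2}$ and jumps at most $7\sqrt\lambda$. By Bernstein's inequality for martingales, $\{|G_\lambda M'(x)|>\lambda^{0.8}\}$ is rare. Since
$$\langle f,M'\rangle=\langle Rf+Pf/\lambda,\ G_\lambda M'\rangle,$$
we get $\mathbb E\langle f,M'\rangle\le C\delta^2N$.

For $\psi$, let $T=t-s_i\le C\Delta$. Under uniform arrows, Proposition 2.2 and Jensen's inequality give
$$\log\mathbb Ee^{\pm\langle\mu,\psi\rangle}\le C\Delta\langle\mu,G_T\mu\rangle$$
for each fixed $\mu\ge0$. We need the random choices $\mu=(Rf)^\pm$, which are bounded by $W'=W+PW$.

Put $\omega=\Delta^{-3/4}$, and let $\Pi$ be a Poisson process on $V$ with intensity $\mu/\omega$. Its relative entropy with respect to the Poisson process with intensity $W'/(k^2|W'|)$ is at most $C\omega^{-1}|\mu|\log k+k^{-2}$. By (2.3),
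$$\mathbb E\big[\langle\omega\Pi,G_T\,\omega\Pi\rangle\mid\mu\big]\le\langle\mu,G_T\mu\rangle+C\omega\sqrt\Delta\,|\mu| .$$
Apply the entropy inequality [6, Chapter 4] to $\pm\vartheta\langle\omega\Pi,\psi\rangle$, for the joint law of the arrows and $\Pi$ given the past. For fixed $\vartheta\in(0,1)$, this yields
$$\pm\mathbb E\langle\mu,\psi\rangle\le C\vartheta\Delta\,\mathbb E\langle\mu,G_T\mu\rangle+\frac C\vartheta\Big(\mathsf H_i+\Delta^{3/4}\log k\ \mathbb E|\mu|+k^{-2}\Big).$$

By (5.5), $\langle(Rf)^-,G_T(Rf)^-\rangle\le C\delta|Rf|$. Since $RG_T\le2$ as an operator, both choices of $\mu$ satisfy $\langle\mu,G_T\mu\rangle\le4\mathcal E(f)+C\delta|Rf|$. For $\vartheta$ a small constant, the last term of (5.7) absorbs all the energy terms. We obtain
$$\mathbb EF_{i+1,t}-\mathbb EF_{i,t}\le C\mathsf H_i+C\delta^2N_{i+1,l}.\tag{5.8}$$

By (R2), $F_{0,t}$ vanishes outside a rare event. Summing (5.6) and (5.8) proves the lemma. ∎

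*Proof of Proposition 5.1.* We first bound $\mathcal N_{l+1}$ in terms of $\mathcal N_l$. The number of positives does not increase in a free continuation, so
$$N_{i,l+1}\le1+2\operatorname{Av}\big|\hat{\mathbb E}\bar z_t^{+,\theta^{(l+1)}}\big|.$$
By (5.2), only the vertices of $B$ with $\ell_t\ge\theta^{(l)}+4\kappa$ need to be considered. Each contributes at most $\rho_t(x)$ and has $\ell_t-\theta^\circ\ge2\kappa$. There are two cases.

- If $\rho_t\ge\tilde r(\theta^\circ)+\kappa/4$, then $\rho_t\le C((\lambda_tRf)^++o^+)$. These vertices contribute at most $C(\mathcal D_{i,t}+F_{i,t})$.
- Otherwise $\rho_t\le C$ and $r(\theta^{(l)}+3\kappa)-\rho_t\ge\kappa/4$. These vertices are counted by (5.3).

Lemma 5.3 now gives
$$\mathcal N_{l+1}\le C(\log k)(1+\mathsf H+\delta\mathcal N_l).$$
We have $\mathcal N_0\le T_1^3$ and $C\delta\log k\le\sqrt\delta$. By the choice of $L$, $\mathcal N_L\le C(1+\mathsf H)\log k$. So for $l=L$, Lemma 5.3 gives $\mathbb EF_{I,t}\le C(1+\mathsf H)$.

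Testing with $f=\kappa\delta_y$, and using $\lambda_t\le2k$, we get $\mathbb E\rho_t(y)\le C(\mathsf H+k)$. A vertex loses at most one ball per round, so $\hat\eta_{s_I}(y)\le\rho_t(y)+k$. During the last $|s_I|\le2k$ rounds, $y$ receives at most $2ek$ balls in mean. Together with (5.1), this proves the proposition. ∎

*Proof of Theorem 1.1.* We may assume that $n$ is large. By (2.5), $m\le\varrho n$ implies $\theta_m\le\bar\theta:=4\varrho/(1+4\varrho)$. Fix levels $\bar\theta<\theta'<\theta_0<1$, and let $C_1=4+4/c_0$.

Let $X=\eta_0^{\theta'}(y)\wedge k^2$. For $\vartheta\in(0,1]$, let $\tilde{\mathbb Q}$ have density proportional to $e^{\vartheta X}$. Let $\tilde{\mathsf H}$ be its relative entropy, and let $\mathbb Q$ be its marginal on the arrows in $[-T_1,0)$.

Regard the ball using $\xi_t(x)$, if there is one, as a test ball. The conditional weight of the value $\xi_t(x)=v$ is then a common factor times a number in $[1,\,1+(e-1)(h_{T_1}(v)\wedge1)]$. So $\mathbb Q$ satisfies the hypotheses of Proposition 5.1, and $\mathsf H\le\tilde{\mathsf H}$.

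Let $\eta$ be the copy of that proposition. Apply Lemma 4.1 with $K=k^3$, $\tau=k^{4/c_0}$ and a constant $\varepsilon$. Under uniform arrows, $X>\eta_0(y)$ has probability at most $3e^{-k^3}$. Under $\tilde{\mathbb Q}$ its probability is therefore at most $3e^{k^2-k^3}$. Hence
$$\log\mathbb Ee^{\vartheta X}=\vartheta\,\mathbb E_{\tilde{\mathbb Q}}X-\tilde{\mathsf H}\le\vartheta C(\tilde{\mathsf H}+k)-\tilde{\mathsf H}\le k$$
for $\vartheta=1/C$. By Markov's inequality and a union bound, $\max_x\eta_t^{\theta'}(x)\le(K+3)k/\vartheta$ except with probability $n^{-K-1}$.

Finally, compare an arbitrary initial configuration with $\eta^{\theta'}$. By (2.4), Lemma 4.1 applies with window $n^6$, time $n^7$, a constant $\varepsilon$, and $\sqrt n$ in place of $K$. Except with probability $3ne^{-\sqrt n}$, the process is below $\eta^{\theta'}$ at time $n^7$, and hence at all later times. ∎

## 6 Appendix

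### 6.1 Proof of Proposition 2.2

Write $G=G_T$, and let $c$ be a small absolute constant. Since $0\le u\le4T$, the restriction of $\mu$ to $\{G\mu>c\}$ contributes at most $(4T/c)\langle\mu,G\mu\rangle$ to the exponent. By the maximum principle, we may thus assume $G\mu\le c$ everywhere. We may also assume that $w$ has finite support.

For $|\sigma|\le1$, let $\mathbb Q_\sigma$ be the tilt by $e^{\sigma\langle\mu,u\rangle}$. Define
$$Z_t(\eta)=\mathbb E\Big[\exp\Big(\sigma\sum_{s\ge t}w_s\langle\mu,b_s\rangle\Big)\,\Big|\,\eta_t=\eta\Big].$$
For occupied $v$, put $\chi_t(v)=Z_t(\eta_t-\delta_v)/Z_t(\eta_t)$ and $Y_t=|1-\chi_t|$. The sign of $1-\chi_t$ is that of $\sigma$.

A test ball with walk $(X_j)$ from $v$ contributes at most $4\sum_j\alpha_T^j\mu(X_j)$ to $\langle\mu,u\rangle$. The $m$-th moment of this sum, without the factor $4$, is at most $m!\,c^{m-1}G\mu(v)$. The walk is independent of the background, so
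$$Y_t\le C|\sigma|G\mu\le1/2.$$

Let $\mathbb E_t$ be the conditional expectation under $\mathbb Q_\sigma$. If $\eta_t(x)\ge2$, then $\mathbb E_tY_{t+1}(x)=Y_t(x)$. If $\eta_t(x)=1$, then
$$\mathbb E_t\chi_{t+1}(\xi_t(x))=e^{\sigma w_t\mu(x)}\chi_t(x).$$
If $\eta_t(x)\ge2$, this relation holds with $\le$ for $\sigma>0$ and with $\ge$ for $\sigma<0$. Indeed, a test ball at $x$ contributes at most $w_t\mu(x)$ more than one that has already made its first step. So for every occupied $x$,
$$\mathbb E_tY_{t+1}(\xi_t(x))\ge Y_t(x)-2|\sigma|w_t\mu(x).$$

It follows that $U_t=\langle\eta_t,Y_t^2\rangle$ satisfies
$$\sum_xb_t(x)\operatorname{Var}_t\big(Y_{t+1}(\xi_t(x))\big)\le\mathbb E_tU_{t+1}-U_t+4|\sigma|w_t\langle\mu,Y_t\rangle.$$
Since $U_t$ eventually vanishes, the left side summed over $t$ has mean at most $C\sigma^2T\langle\mu,G\mu\rangle$.

Given the past and the other arrows of its round, $\xi_t(x)$ has density proportional to $1/\chi$, where $\chi=\chi_{t+1}(\xi_t(x))$. Its conditional relative entropy is $\log\mathbb E\chi-\mathbb E\log\chi\le C\operatorname{Var}\chi$, because $\chi\in[1/2,3/2]$. By subadditivity of entropy [6, Chapter 4] and the chain rule, the relative entropy of $\mathbb Q_\sigma$ is at most $C\sigma^2T\langle\mu,G\mu\rangle$.

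This entropy equals $\sigma\Lambda'(\sigma)-\Lambda(\sigma)$, where $\Lambda(\sigma)=\log\mathbb Ee^{\sigma\langle\mu,u\rangle}$. Integrating $(\Lambda/\sigma)'$ from $0$ to $\pm1$, as in Herbst's argument, completes the proof. ∎

### 6.2 Proof of Proposition 3.2

A *slot* is a pair $(v,r)$ of a vertex and a time. It is *occupied* if $\eta_r(v)+\eta'_r(v)>0$. A *near miss* at time $t$ is a pair of neighbours $x,x'$ with $\beta_t^+(x)=\beta_t^-(x')=1$. We give it weight $1/d$, so the total weight at time $t$ is $\langle\beta^+_t,P\beta^-_t\rangle\le N$.

Fix an integer $m$ and $p\in(0,1)$. The times $t\le2m$ contribute at most $(2m+1)N$.

Trace $(x',t)$ backward along arrows through slots with $\beta^-=1$, as far as possible, breaking ties by a fixed rule. This gives the *negative run* $(\gamma_r)_{s\le r\le t}$. If $s>0$, no ball has just arrived at $(\gamma_s,s)$, so $\eta'_{s-1}(\gamma_s)\ge2$. Define the *positive run* $(X_r)_{s'\le r\le t}$ from $(x,t)$ in the same way.

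*Deleting* a slot $(v,r)$ means destroying the ball that leaves $v$ in round $r$, in each copy that has one. The slot *feeds* $x$ if its deletion makes $\eta_t(x)=0$. It *feeds* $x'$ if its deletion makes $\eta_t'(x')=0$. Occupation propagates along arrows, which gives:

$(*)$ A slot outside $\gamma$ at a time $r\ge s-1$ does not feed $x'$. A slot outside $X$ at a time $r\ge s'-1$ does not feed $x$.

Let $\mathcal G_r$ be generated by the history up to time $r$ and by all arrows used by $\eta$. Given $\mathcal G_r$, the remaining arrows are independent and uniform. Let $\zeta$ be the copy started from $\eta_r\wedge\eta'_r$. The vertices with $\beta_t^+=1$ lie in the support of $\eta_t-\zeta_t$, which is $\mathcal G_r$-measurable and has at most $N$ elements.

1\) *Long runs.* Conditioning on $\mathcal G_{t-m}$ shows that near misses with $s\le t-m$ have mean weight at most $q_mN$. Here $q_m$ is the largest probability that some arrow path of length $m$ ends at a given slot.

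Let $S_j$ be the set of vertices whose arrow paths reach that slot in $j$ steps. Then $|S_j|$ is a martingale. Given $S_j=S$, its next value is a sum of independent Bernoulli variables, with variance $\sum_vP\mathbf 1_S(v)(1-P\mathbf 1_S(v))$.

Let $L=m^{1/4}\le n/2$ and $0<|S|<L$. Then this variance is at least $1/(4L)$. If $d\ge2L$, this follows from $P\mathbf 1_S\le1/2$. Otherwise it follows because $S$ is neither $V$ nor a side of a bipartition, so that some $P\mathbf 1_S(v)$ lies in $[1/d,1-1/d]$.

While $0<|S_j|<L$, the bounded submartingale $e^{-|S_j|/L}$ therefore has drift at least $1/(CL^3)$. Hence $q_m\le1/L+CL^3/m\le Cm^{-1/4}$.

2\) *First near misses.* From now on $s>t-m$. Call a near miss *first* if its two runs were not adjacent at any earlier time at which both exist. Every remaining near miss is obtained from a first one by following arrows for fewer than $m$ rounds. At the cost of a factor $m$, we consider only first near misses, at times $t>m$.

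3\) *Conversion.* If $\eta_t(x)\ge2$, an annihilation occurs at $x$ in round $t$ with conditional probability at least $P\beta_t^-(x)/2$. The same argument applies to $x'$. Up to mean weight $4\mathbb E|a_t|$, we may therefore assume $\eta_t(x)=\eta'_t(x')=1$.

Run an independent walk backward in time from $(x,t)$ for $m+1$ steps, and consider the first occupied slot it meets. Let $\pi$ be the probability that this slot exists, does not feed $x$, and either does not feed $x'$ or has $\beta^-=1$. Define $\pi'$ symmetrically, from $(x',t)$.

For each such stopped path, redirect the arrows along it towards $(x,t)$. The effect is to delete the occupied slot and to carry its ball alone to $(x,t)$. If that slot had $\beta^-=1$, an annihilation occurs at $x$ in round $t-1$. Otherwise the new configuration has $\eta_t(x)\ge2$, $\eta'_t(x)\le1$ and still $\beta_t^-(x')=1$. An annihilation then occurs in round $t$ with conditional probability at least $P\beta_t^-(x)/2$.

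A path of length $j$ has probability $d^{-j}$, and redirection along it is at most $d^j$-to-one. After redirection, $(x,t)$ receives arrows from at most two occupied slots, and each interior slot of the path from exactly one. So, for a given $x$, at most $2(m+1)$ paths can produce a given result.

Summing over $x'$ with weight $1/d$, and then over $x$, the near misses with $\max(\pi,\pi')\ge p$ have mean weight at most
$$Cmp^{-1}\,\mathbb E(|a_{t-1}|+|a_t|).$$

4\) *The case $\pi,\pi'<p$.* Consider the shifted run, made of the slots $(\gamma_{r+1},r)$ for $s-1\le r<t$. It is a backward path from $(x,t)$.

Suppose first that none of its slots feeds $x$. Fix $s$ and condition on $\mathcal G_s$. Let $\Pi(x)$ be the probability that the backward walk from $(x,t)$ avoids the slots feeding $x$ and is in $\{\eta'_{s-1}\ge2\}$ at time $s-1$. It is $\mathcal G_s$-measurable, and $\Pi(x)\le\pi<p$ by $(*)$.

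Each possible $\gamma$ is an arrow path through slots unoccupied in $\eta$ with conditional probability at most $d^{-(t-s)}$. So the conditional mean weight at $x$ is at most $\Pi(x)$. Summing over $x$ and $s$ gives at most $mpN$.

Suppose now that a slot $(v,r)$ of the shifted run feeds $x$. It cannot lie on $X$. For $r\ge s$, that would make $X_r$ and $\gamma_r$ adjacent. For $r=s-1$, it would contradict $\eta'_{s-1}(\gamma_s)\ge2$. By $(*)$, $r<s'-1$, and so $s'>s$. Moreover, deleting $(v,r)$ makes $\eta_{s'}(X_{s'})=0$.

Fix $s'$, $X_{s'}$ and $(v,r)$. Condition on the history up to $s'$ and on the arrows used by $\eta'$. This determines $\gamma$ from time $r+1$ on. Let $\Pi'$ be the probability that the backward walk from $(x',t)$ avoids $\gamma$ and is at $X_{s'}$ at time $s'-1$. By $(*)$, $\Pi'\le\pi'<p$. The shift of $X$ avoids $\gamma$, by the argument just given. So the conditional mean weight is at most $p$.

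It remains to count the choices. Fix $r$ and $s'$. The discrepancy created by deleting $(v,r)$ must meet one of the at most $N$ positives present at time $r$. Until they meet, the two use distinct fresh arrows, so they follow independent random walks. For a positive at $v_0$, the probability of meeting is at most $\sum_{i,j\le m+1}P^{i+j}(v,v_0)$. Its sum over $v$ is $(m+2)^2$. Summing over $r$ and $s'$, this case has mean weight at most $Cm^4pN$.

Altogether, the left side of Proposition 3.2 is at most
$$(2m+1)N+C(m^{-1/4}+m^5p)HN+Cm^2p^{-1}A(H).$$
Choosing $m=\lceil(2C/\varepsilon)^4\rceil$ and $p=\varepsilon/(2Cm^5)$ completes the proof. ∎
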